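\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[A short proof of the summand minimality theorem]{A short proof of the summand minimality theorem for generalized Zeckendorf decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_n = c_1H_{n-1}+\dots+c_tH_{n-t}$ be a positive linear recurrence sequence. Cordwell, Hlavacek, Huynh, Miller, Peterson and Truong Vu proved that the generalized Zeckendorf decomposition of every non-negative integer has the least possible number of summands exactly when $c_1\ge\dots\ge c_t$. We give a short, self-contained proof. It uses only the recurrence and the fact that these decompositions are ordered lexicographically. It needs no characteristic roots, asymptotic estimates or irreducibility theorems.
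\end{abstract}

\maketitle

\section{Introduction}

The decimal digits of an integer give the shortest way to write it as a sum of powers of ten. Zeckendorf's decomposition \cite{Ze} into nonconsecutive Fibonacci numbers is economical in the same sense. Both belong to a family of number systems which was studied by Fraenkel \cite{Fra} for weakly decreasing coefficients, and in general by Hamlin and Webb \cite{HW} and Miller and Wang \cite{MW}.

A \textit{signature} is a string $\sigma=(c_1,\dots,c_t)\neq(1)$ of non-negative integers with $c_1,c_t\ge1$. Its \textit{positive linear recurrence sequence (PLRS)} $H$ is given by $H_n=0$ for $n<0$, $H_0=1$, and
\begin{equation}\label{eqn_rec}
H_n\ =\ c_1H_{n-1}+\dots+c_tH_{n-t}\qquad(n\ge1).
\end{equation}
A \textit{representation} of $m\ge 0$ expresses $m$ as a sum of terms $H_n$ with $n\ge0$, repetitions allowed. The signature singles out one of these, the \textit{generalized Zeckendorf decomposition (gzd)}, which we recall in Section \ref{section_prelim}. The sequence $H$ is \textit{summand minimal} if no integer has a representation with fewer summands than its gzd. Our purpose is to give a simpler proof of the following theorem of Cordwell, Hlavacek, Huynh, Miller, Peterson and Truong Vu.

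\begin{theorem}[Theorem 1.1 of \cite{CHH}]\label{thm_main}
The PLRS with signature $(c_1,\dots,c_t)$ is summand minimal precisely when $c_1\ge c_2\ge\dots\ge c_t$.
\end{theorem}

In \cite{CHH}, sufficiency comes from a rewriting algorithm and an analysis of its termination. Necessity is split into three cases, according to whether $c_1=1$ and whether $\sigma$ satisfies Parry's condition. Two of these rest on a classification of the limiting behavior of gzds, which uses Perron--Frobenius theory and an oscillation theorem of Bell and Gerhold \cite{BG}. They are then settled by irreducibility theorems of Brauer \cite{Br} and Schinzel \cite{Sc}. The proof below uses none of these results, and it does not separate the three cases.

The closest later work that we know is by Dettmann \cite[proof of Theorem 1]{De}, who considers digit sums of greedy expansions in a real base $\beta$. For $\beta>\sqrt2$ he derives monotonicity by comparing two expansions of $\lfloor\beta\rfloor+1$. For smaller $\beta$ he appeals to work of Frougny and Solomyak \cite{FS} and to the list of the smallest Pisot numbers. The real problem has an exceptional base, so its solution does not yield Theorem \ref{thm_main} (see Section \ref{section_conclusion}).

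Several of our ingredients are known. Lemma \ref{lemma_order} is the generalized Zeckendorf theorem of \cite{HW,MW}, with the order recorded. Identity \eqref{eqn_move} is the borrow and carry of \cite{CHH}; compare \cite{FS}. Its real form appears in \cite{De}, along with a lexicographic termination argument, and Section \ref{section_sufficient} is essentially an integer version of that argument. The use of a lexicographically greatest optimal representation \cite{Pe}, and the test of removing the largest coin from a short sum \cite{MNT,NA}, are standard in the change-making problem. The first step of Lemma \ref{lemma_key} adapts \cite[Proposition 6.1]{CHH}. What we believe to be new are the last two steps of that lemma and its use with two different shifts. These replace all of the analysis and algebra.

In Section \ref{section_prelim}, we construct the gzd and state the identity on which both implications depend. We prove sufficiency in Section \ref{section_sufficient} and necessity in Section \ref{section_necessary}. The convergence theorem of \cite{CHH} is no longer needed, but as it is of independent interest we give a short proof of it in Appendix \ref{appendix_convergence}.

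\section{Preliminaries}\label{section_prelim}

Put $c_i=0$ for $i>t$, and let $C_j=c_1+\dots+c_j$. By \eqref{eqn_rec}, the sequence $H$ is weakly increasing, and $H_n>H_{n-1}$ for $n\ge t$.

\subsection{The gzd and lexicographic order}

We write the representation $a_1H_{n-1}+\dots+a_nH_0$ as the string of digits $(a_1,\dots,a_n)$, with leading zeros permitted. Its number of summands is $a_1+\dots+a_n$.

\begin{definition}
A \textit{block} is a string $(c_1,\dots,c_{k-1},b)$ with $0\le b<c_k$. A string is \textit{allowable} if it is a concatenation of zero or more blocks.
\end{definition}

\begin{lemma}\label{lemma_order}
The allowable strings of length $n$, listed in lexicographic order, represent $0,1,\dots,H_n-1$, in that order.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Let $n\ge1$. By induction, the strings whose first block is $(c_1,\dots,c_{k-1},b)$, where $k\le n$, represent in order the $H_{n-k}$ consecutive integers starting at
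\[
c_1H_{n-1}+\dots+c_{k-1}H_{n-k+1}+bH_{n-k}.
\]
The lexicographic order on blocks is the order first by $k$ and then by $b$. In this order the first interval starts at $0$, each later one starts just after its predecessor ends, and by \eqref{eqn_rec} the last ends at $H_n-1$.
\end{proof}

Since $(0)$ is the only block beginning with $0$, it follows that each $m\ge0$ has exactly one allowable representation, up to leading zeros. This is the gzd of $m$. We write $s(m)$ for its number of summands.

\begin{corollary}\label{cor_digits}
Let $n\ge t$ and $0\le m<H_n$, and let $w$ be the gzd of $m$ written with $n$ digits.
\begin{enumerate}
\item[(a)] If $m\ge c_1H_{n-1}+\dots+c_jH_{n-j}$ with $j<t$, then $w$ begins with $c_1,\dots,c_j$.
\item[(b)] If $m\ge H_{n-1}$, then $H_{n-1}$ is a summand of $w$.
\item[(c)] If $m>H_n-H_{n-t}$, then $s(m)\ge C_t$.
\end{enumerate}
\end{corollary}

\begin{proof}
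Locate $m$ among the intervals in the preceding proof. In (a), the first block has length greater than $j$. In (b), it is not $(0)$. In (c), it is $(c_1,\dots,c_{t-1},c_t-1)$, and the remaining digits are not all zero.
\end{proof}

\subsection{One borrow and one carry}

Fix a \textit{shift} $j\ge1$. For $n\ge1$, define
\begin{equation}\label{eqn_R}
R_n\ :=\ H_n-\sum_{i\ge1}c_{i+j}H_{n-i}\ =\ \sum_{i=1}^t(c_i-c_{i+j})H_{n-i}.
\end{equation}
The coefficients $c_i-c_{i+j}$ add up to $C_j$. Expanding $H_{n+j}$ by \eqref{eqn_rec} gives
\begin{equation}\label{eqn_move}
X_n\ :=\ (c_1H_{n+j-1}+\dots+c_jH_n)+H_n\ =\ H_{n+j}+R_n.
\end{equation}
The sum defining $X_n$ has $C_j+1$ summands.

\section{A weakly decreasing signature gives summand minimality}\label{section_sufficient}

\begin{proposition}\label{prop_sufficient}
If $c_1\ge\dots\ge c_t$, then $H$ is summand minimal.
\end{proposition}

\begin{proof}
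Write the finitely many representations of $m$ as strings of a common length. Among those with the fewest summands, let $w$ be lexicographically greatest. We claim that $w$ is allowable. If not, delete blocks from its left end for as long as possible, leaving a string $(a_1,\dots,a_k)$ with $k\ge1$.

If $a_i\ge c_i$ for all $i\le k$, replace the summands $c_1H_{k-1}+\dots+c_kH_0$ of $w$ by $H_k$. Otherwise, let $j$ be the first index with $a_j\ne c_j$. As $(a_1,\dots,a_j)$ is not a block, we have $a_j>c_j$, and hence $j<k$. Thus $w$ contains the $C_j+1$ summands defining $X_n$, where $n=k-j\ge1$. Replace them by $H_k+R_n$. Since every $c_i-c_{i+j}$ is non-negative, \eqref{eqn_R} expresses this with at most $C_j+1$ summands.

In both cases we get a lexicographically greater representation of $m$ with no more summands than $w$, which is a contradiction.
\end{proof}

\section{Summand minimality forces a weakly decreasing signature}\label{section_necessary}

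For the converse, we show that the coefficients $c_i-c_{i+j}$ in \eqref{eqn_R} are digits of a gzd, and so cannot be negative. Let $\Delta_n=H_n-H_{n-1}$.

\begin{lemma}\label{lemma_key}
Let $H$ be summand minimal, and let $1\le j<t$ be a shift such that $R_n<\Delta_{n+j+1}$ for all $n\ge2t$. Then $c_i\ge c_{i+j}$ for $1\le i\le t$.
\end{lemma}

\begin{proof}
Let $n\ge2t$. Minimality gives $s(X_n)\le C_j+1$. Also $R_n<H_n$, because $j<t$ and $c_t\ge1$.

\smallskip\noindent\textit{Step 1: $R_n\ge0$.}
Otherwise $X_n<H_{n+j}$. By Corollary \ref{cor_digits}(a), the gzd of $X_n$ then consists of $c_1H_{n+j-1}+\dots+c_jH_n$ together with a representation of $H_n$ by terms of index less than $n$. These terms are smaller than $H_n$, so at least two are needed. This gives $s(X_n)\ge C_j+2$, a contradiction.

\smallskip\noindent\textit{Step 2: $s(R_n)\le C_j$.}
By Step 1 and the hypothesis, $H_{n+j}\le X_n<H_{n+j+1}$. By Corollary \ref{cor_digits}(b), the gzd of $X_n$ contains $H_{n+j}$. Deleting this summand leaves a representation of $R_n$ with at most $C_j$ summands, and minimality gives the claim.

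\smallskip\noindent\textit{Step 3: the gzd of $R_n$ uses only $H_{n-1},\dots,H_{n-t}$.}
Substitute this gzd into
\[
H_n\ =\ R_n+\sum_{i\ge1}c_{i+j}H_{n-i}.
\]
We obtain a representation of $H_n$ with at most $C_j+(C_t-C_j)=C_t$ summands. If one of them were $H_r$ with $r<n-t$, then deleting it would give $s(H_n-H_r)\le C_t-1$ by minimality. But $0<H_r<H_{n-t}$, so $s(H_n-H_r)\ge C_t$ by Corollary \ref{cor_digits}(c).

\smallskip\noindent\textit{Step 4: comparing coefficients.}
Write the gzd of $R_n$ with $n$ digits. By Steps 2 and 3, it is one of finitely many strings of length $t$, followed by zeros. Among the strings that occur for infinitely many $n$, let $(b_1,\dots,b_t)$ be lexicographically least. Appending zeros preserves allowability. Hence, for all large $n$, the string $(b_1,\dots,b_t,0,\dots,0)$ of length $n$ is allowable and is lexicographically at most the gzd of $R_n$. By Lemma \ref{lemma_order}, the sequence
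\[
E_n\ :=\ R_n-\sum_{i=1}^tb_iH_{n-i}\ =\ \sum_{i=1}^te_iH_{n-i}\qquad(n\ge1),
\]
where $e_i=c_i-c_{i+j}-b_i$, is eventually non-negative. It also vanishes infinitely often.

Now $E_n=c_1E_{n-1}+\dots+c_tE_{n-t}$ for $n>t$. Since $c_1\ge1$, the sequence $E$ is eventually weakly increasing, and therefore eventually zero. Since $c_t\neq0$, running the recurrence backwards gives $E_n=0$ for all $n\ge1$. Taking $n=1,\dots,t$ in turn gives $e_1=\dots=e_t=0$. Thus $c_i-c_{i+j}=b_i\ge0$.
\end{proof}

\begin{proposition}\label{prop_necessary}
If $H$ is summand minimal, then $c_1\ge\dots\ge c_t$.
\end{proposition}

\begin{proof}
We may assume $t\ge2$. We first show that $c_2\ge1$. This is given if $t=2$, so let $t\ge3$. For $n\ge2t$, the recurrence yields $\Delta_n\ge\Delta_{n-1}+\Delta_{n-t}>\Delta_{n-1}$. Hence, for the shift $j=t-2$ and $n\ge 2t$,
\[
R_n\ \le\ H_n-H_{n-2}\ =\ \Delta_n+\Delta_{n-1}\ <\ \Delta_{n+t-2}+\Delta_{n-1}\ \le\ \Delta_{n+t-1}.
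\]
Lemma \ref{lemma_key} gives $c_2\ge c_t\ge1$.

For the shift $j=1$ and $n\ge2t$, we now have $R_n<H_n\le c_2H_n\le\Delta_{n+2}$. Lemma \ref{lemma_key} gives $c_i\ge c_{i+1}$ for all $i$.
\end{proof}

Propositions \ref{prop_sufficient} and \ref{prop_necessary} together prove Theorem \ref{thm_main}.

\section{Concluding remarks}\label{section_conclusion}

One might hope to shorten the proof further by replacing $H_n$ with $\beta^n$, where $\beta$ is the positive root of $x^t-c_1x^{t-1}-\dots-c_t$. The signature $(1,0,0,0,1)$ shows that this loses too much. Here $\beta$ is the smallest Pisot number, and Dettmann \cite[proof of Theorem 1(a)]{De} shows that representations in this base can be reduced to greedy form without increasing their digit sum. Yet $H$ is not summand minimal. We have
\[
(H_4,\dots,H_{15})\ =\ (1,2,3,4,5,6,8,11,15,20,26,34),
\]
and the gzd of $41=H_{14}+H_{12}$ is $H_{15}+H_9+H_4$. This counterexample is $X_{12}$ for the shift $j=t-2$, the first of the two shifts used in Proposition \ref{prop_necessary}.

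\appendix

\section{Convergence of gzds}\label{appendix_convergence}

Nothing in this appendix is used above. We show that Lemma \ref{lemma_order} also leads quickly to \cite[Theorem 5.1]{CHH}.

Let $\beta>1$ be the positive root of $f=x^t-c_1x^{t-1}-\dots-c_t$. Since $c_1,c_t\ge1$, the companion matrix of $f$ is primitive, so the Perron--Frobenius theorem gives $H_n\sim\kappa\beta^n$ with $\kappa>0$. For a finite integer string $v=(v_1,v_2,\dots)$, put
\[
v[n]\ :=\ \sum_iv_iH_{n-i},\qquad v(\beta)\ :=\ \sum_iv_i\beta^{-i}\ =\ \lim_{n\to\infty}v[n]/H_n.
\]
Fix $v$ with $v(\beta)>0$. Prefixing zeros to $v$ only shifts the sequence $v[n]$, so we may assume $v(\beta)<1$. For large $n$, let $w_n$ be the gzd of $v[n]$ written with $n$ digits. Limits of strings are taken digit by digit from the left, and $u^\omega$ denotes the infinite repetition of $u$.

\begin{theorem}[Theorem 5.1 of \cite{CHH}]
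Up to trailing zeros, at most one allowable string $\alpha$ has $\alpha(\beta)=v(\beta)$. If it exists, let $\alpha_\ell$ be its last nonzero digit and put $K_n=v[n]-\alpha[n]$.
\begin{enumerate}
\item If $\alpha$ exists and $K$ is eventually zero, then $w_n\to\alpha0^\omega$.
\item If $\alpha$ exists and $K$ is not eventually zero, then $K$ takes each sign infinitely often. Along the $n$ with $K_n\ge0$ we have $w_n\to\alpha0^\omega$, and along those with $K_n<0$ we have
\[
w_n\ \to\ (\alpha_1,\dots,\alpha_{\ell-1},\alpha_\ell-1)(c_1,\dots,c_{t-1},c_t-1)^\omega.
\]
\item If $\alpha$ does not exist, then $w_n$ converges to a concatenation of blocks with infinitely many nonzero digits.
\end{enumerate}
\end{theorem}

In \cite{CHH}, the first two cases are separated by whether $f$ divides $\sum_ie_ix^{L-i}$, where $(e_1,\dots,e_L)=v-\alpha$ after padding with trailing zeros. This is the same distinction, because $\sum_nK_nx^n=(\sum_ie_ix^i)/(1-\sum_ic_ix^i)$.

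\begin{proof}
For a nonempty allowable string $u$, let $u^+$ be $u$ with its last digit raised by one. Applying Lemma \ref{lemma_order} to the digits after $u$ shows that, for large $n$,
\begin{equation}\label{eqn_prefix}
u[n]\ \le\ v[n]\ <\ u^+[n]\quad\Longrightarrow\quad w_n\text{ begins with }u.
\end{equation}
Each of these inequalities holds for all large $n$ if its counterpart at $\beta$ holds strictly.

Since $\sum_ic_i\beta^{-i}=1$, the intervals $[u(\beta),u^+(\beta))$ of the single blocks partition $[0,1)$. By rescaling, the interval of any allowable $u$ is partitioned by those of its extensions by one block. So for each $p\ge1$ there is a unique concatenation $u_p$ of $p$ blocks with $u_p(\beta)\le v(\beta)<u_p^+(\beta)$, and $u_{p+1}$ extends $u_p$.

If $\alpha$ does not exist, these inequalities are all strict, so by \eqref{eqn_prefix} the $w_n$ converge to the limit of the $u_p$. This limit has infinitely many nonzero digits, since $u_p(\beta)$ tends to $v(\beta)$ without reaching it.

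Suppose $\alpha$ exists. For large $p$, the string $u_p$ is then $\alpha$ followed by zeros. This proves uniqueness, and \eqref{eqn_prefix} gives $w_n\to\alpha0^\omega$ along the $n$ with $K_n\ge0$. Next, for $q\ge1$ the string
\[
u\ =\ (\alpha_1,\dots,\alpha_{\ell-1},\alpha_\ell-1)(c_1,\dots,c_{t-1},c_t-1)^q
\]
is allowable, because lowering a nonzero digit of a block ends a block at that digit. Using \eqref{eqn_rec} $q$ times gives $u^+[n]=\alpha[n]$ for large $n$, and hence $u(\beta)<u^+(\beta)=v(\beta)$. By \eqref{eqn_prefix}, $w_n$ begins with $u$ for all large $n$ with $K_n<0$.

Finally, suppose that $K$ is eventually non-negative or eventually non-positive, but not eventually zero. Choose a large $r$ with $|K_r|\ge1$. The sequence $|K_n|$ eventually satisfies the recurrence, so induction gives $|K_n|\ge H_{n-r}$ for $n\ge r$. This contradicts $K_n/H_n\to0$.
\end{proof}

\end{document}
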